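\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rank}{rank}
\begin{document}
\title{Kummer Generators by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d$ be a positive integer prime to 3 such that the class number of
$K_0=\mathbf Q(\sqrt{3d})$ is also prime to 3. Hubbard and Washington showed
that three units in the first layer of the cyclotomic $\mathbf Z_3$-extension
of $K_0$ detect the 3-rank of the class group of the first layer over
$\mathbf Q(\sqrt{-d})$. We deduce their theorem from Kummer duality, one
application of Hilbert's Theorem 90, and a dimension count. A local application
of Theorem 90 then gives their criterion for $\lambda\ge 2$, without special
values of $L$-functions or $\pi$-adic expansions.
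\end{abstract}

Fix a positive integer $d$ prime to 3, and put $F_0=\mathbf Q(\sqrt{-d})$ and
$K_0=\mathbf Q(\sqrt{3d})$. Write $F_n$ and $K_n$ for the layers of their
cyclotomic $\mathbf Z_3$-extensions, $h^+$ for the class number of $K_0$, and
$\varepsilon_0$ for its fundamental unit. Suppose that $3\nmid h^+$. By the work
of Scholz \cite{scholz}, the only possible Kummer generator for an unramified
cyclic cubic extension of $F_0$ is $\varepsilon_0$. What is the corresponding
statement for $F_1$?

The answer is the main theorem of Hubbard and Washington \cite[Theorem 2]{HW}.
The unit $\varepsilon_0$ extends to a chain
$\varepsilon_0,\varepsilon_1,\varepsilon_2$ of units of $K_1$, and the 3-rank of
the class group of $F_1$ measures how far along this chain the cube roots
generate unramified extensions of $F_1(\zeta_3)$. We give a short proof in
Sections 1--3.

The proof in \cite{HW} has two separate halves. One finds the Galois structure
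of the units of $K_1$ modulo cubes through a study of capitulation in $K_1/K_0$.
The other shows that the Kummer generators are units, using the fact that
$K_1$ and $\mathbf Q(\zeta_9)$ have class numbers prime to 3. We obtain both
conclusions in a single step, by working with a group $W$ that visibly contains
the relevant units and all the Kummer generators. Theorem 90 gives
$\dim W\le 3$, and the units already supply three dimensions. So $W$ consists of
units and is a single Jordan block. No capitulation kernel or cohomology group
of units appears, and we use nothing about the class group of $K_1$.

In Section 4 we treat the principal application \cite[Theorem 4]{HW}: when 3
splits in $F_0$, the Iwasawa invariant $\lambda$ of $F_\infty/F_0$ is at least 2
exactly when $\varepsilon_0$ satisfies a certain congruence (see also
Kraft \cite{kraft}). The original proof combines the 3-adic class number formula
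with expansions in powers of $\pi=1-\zeta_9$. We show instead that each
condition in that theorem says that $\varepsilon_0$ is a cube in
$\mathbf Q_3(\zeta_9)$.

Several ingredients are borrowed. Lemma~\ref{reflection} is Scholz's reflection
argument. The descent that begins Lemma~\ref{fixed} is applied to units in
\cite[Proposition 2]{HW}, and the final appeal to the stable subspaces of a
Jordan block is also from \cite{HW}. The saving comes from applying the descent
to all of $W$. Radicals like $W$ are standard in the study of extensions
unramified outside 3; see for instance \cite{gras}. In that language,
$3\nmid h^+$ says that $F_0$ is 3-rational \cite{BM}, and the bound
$\dim W\le3$ is an elementary instance of the ascent of $p$-rationality
\cite{MN}, though we do not use that theory. Lemma~\ref{lambda} is a standard
argument of the kind used by Fukuda \cite{fukuda}.

\section{Preliminaries}

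Let $\mathbf B_1$ be the real subfield of $\mathbf Q(\zeta_9)$, so that
$F_1=F_0\mathbf B_1$ and $K_1=K_0\mathbf B_1$. It has class number 1, because its
Minkowski bound is 2 and the prime 2 is inert. Put $L_n=F_nK_n$, and write $A_n$
for the 3-part of the class group of $F_n$. As in \cite{HW}, we choose
generators
$$
\text{Gal}(L_1/F_1)=\langle g\rangle,\qquad
\text{Gal}(L_1/K_1)=\langle \sigma\rangle,\qquad
\text{Gal}(L_1/L_0)=\langle \tau\rangle .
$$
They commute, and both involutions $g$ and $\sigma$ invert $\zeta_3$. With
$N=1+\tau+\tau^2$, we have
\begin{equation}\label{ring}
(1-\tau)^2\equiv N,\qquad (1-\tau)^3\equiv 0 \pmod 3 .
\end{equation}

The prime 3 is totally ramified in $K_1$, and $K_1/K_0$ is unramified away
from 3. The norm $\varepsilon_0^{1+g}=\pm1$ is a square mod 3, so it equals 1.
Since $K_1$ is real, an element of $K_1$ has at most one cube root in $K_1$.

Write $x\sim y$ when $x/y$ is a cube. We use the same letter for an element and
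its class modulo cubes. Define
\begin{align*}
W&=\{x\in K_1^\times/(K_1^\times)^3 : x^{1+g}\sim 1 \text{ and $(x)$ is the cube
of an ideal of $K_1$}\},\\
V&=\{x\in W : L_1(x^{1/3})/L_1 \text{ is unramified}\}.
\end{align*}
These are $\mathbf F_3$-vector spaces, and both are stable under $\tau$.

\begin{lemma}\label{reflection}
$\dim V=\rank A_1$.
\end{lemma}
\begin{proof}
Let $C$ be the class group of $L_1$ modulo cubes, and let
$R\subset L_1^\times/(L_1^\times)^3$ consist of the classes whose cube roots
generate unramified extensions. Class field theory and Kummer theory give a
Galois equivariant isomorphism $R\simeq\text{Hom}(C,\mu_3)$.

Since 2 is invertible mod 3, taking norms identifies the part of $C$ fixed by
$g$ with $A_1/A_1^3$, and the part of $L_1^\times/(L_1^\times)^3$ fixed by
$\sigma$ with $K_1^\times/(K_1^\times)^3$. As $\mathbf B_1$ has class number 1,
$\sigma$ inverts $A_1$. Thus $A_1/A_1^3$ is the eigenspace $(g,\sigma)=(1,-1)$
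of $C$, and it is dual to the eigenspace $(g,\sigma)=(-1,1)$ of $R$. The latter
consists of the $x\in K_1^\times/(K_1^\times)^3$ for which $x^{1+g}\sim1$ and
$L_1(x^{1/3})/L_1$ is unramified. All valuations of such an $x$ are multiples of
3 in $L_1$, and hence in $K_1$, because $[L_1:K_1]=2$. So this eigenspace
is $V$.
\end{proof}

\section{Structure of relative units}

In this section we assume that $3\nmid h^+$.

\begin{lemma}\label{fixed}
The kernel of $1-\tau$ on $W$ is one-dimensional, spanned by $\varepsilon_0$.
\end{lemma}
\begin{proof}
Clearly $\varepsilon_0$ lies in this kernel. It is not a cube in $K_1$, since
its unique cube root would be fixed by $\tau$ and would be a unit of $K_0$.

Let $x$ represent a class in the kernel, say $x^{1-\tau}=y^3$. Then
$(y^N)^3=1$, so $y^N=1$, and Theorem 90 gives $y=z^{1-\tau}$ with
$z\in K_1^\times$. Replacing $x$ by $x/z^3$, we may assume that $x\in K_0$.
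Next replace $x$ by $x^{g-1}$; the class does not change, because
$x^{g-1}\sim x^{-2}\sim x$. Now $x$ has valuation 0 at the unique prime of $K_0$
above 3. Its other valuations in $K_0$ are the same as in $K_1$, so they are
multiples of 3. Hence $(x)=I^3$ for an ideal $I$ of $K_0$. Since $3\nmid h^+$,
this ideal is principal, and $x$ is a power of $\varepsilon_0$ modulo cubes.
\end{proof}

Let $U$ be the group of units $u$ of $K_1$ with $u^{1+g}=1$, that is, with norm
1 to $\mathbf B_1$.

\begin{proposition}\label{count}
We have $W=U/U^3$, and this space has dimension 3. Moreover,
$\varepsilon_0=u^N$ for some $u\in U$.
\end{proposition}
\begin{proof}
By Lemma~\ref{fixed}, applying $1-\tau$ lowers the dimension of a subspace of
$W$ by at most 1. Since $(1-\tau)^3$ kills $W$, we get $\dim W\le 3$.

The unit groups of $K_1$ and $\mathbf B_1$ have ranks 5 and 2, so $U$ has rank 3.
If an element of $U$ has a cube root in $K_1$, then that root lies in $U$, by
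the uniqueness of cube roots. So the three-dimensional space $U/U^3$ embeds in
$W$, and therefore equals $W$.

It follows that $(1-\tau)^2$, which acts as $N$, does not kill $U/U^3$. Thus the
subgroup $U^N$ of $\pm\varepsilon_0^{\mathbf Z}$ contains a noncube. It also
contains $(-1)^N=-1$ and $\varepsilon_0^N=\varepsilon_0^3$, so it contains
$\varepsilon_0$.
\end{proof}

\section{Kummer generators}

We can now prove the main theorem of \cite{HW}.

\begin{theorem}\label{main}
Assume that $3\nmid d$ and $3\nmid h^+$, and let $r=\rank A_1$.
\begin{enumerate}
\item[(a)] The field $K_1$ contains units $\varepsilon_1,\varepsilon_2$ with
$$
\varepsilon_2^{1-\tau}=\varepsilon_1,\qquad
\varepsilon_2^{1+\tau+\tau^2}=\varepsilon_0,\qquad
\varepsilon_2^{1+g}\sim 1 .
$$
\item[(b)] We have $r\le 3$.
\item[(c)] For any units as in (a), and for $i=0,1,2$,
$$
r\ge i+1\iff L_1(\varepsilon_i^{1/3})/L_1 \text{ is unramified}.
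$$
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take $\varepsilon_2$ to be the unit $u$ of Proposition~\ref{count}.
For (b), note that $r=\dim V\le\dim W=3$.

Units as in (a) lie in $W$, where by (\ref{ring}) the operator $1-\tau$ acts by
$$
\varepsilon_2\longmapsto\varepsilon_1\longmapsto\varepsilon_0\longmapsto 1 .
$$
Since $\varepsilon_0\not\sim1$, they form a basis of $W$, and the kernel of
$(1-\tau)^r$ is spanned by the $\varepsilon_i$ with $i<r$. The operator $1-\tau$
is nilpotent on the $r$-dimensional space $V$, so $V$ lies in this kernel.
Comparing dimensions, we see that $V$ equals the kernel. Hence
$\varepsilon_i\in V$ if and only if $i<r$, which is (c).
\end{proof}

\noindent{\bf Remarks.}
1. Part (c) comprises parts (c), (d), (e) of \cite[Theorem 2]{HW}. The condition
$\varepsilon_2^{1+g}\sim1$ is implicit there, since the units are chosen in
\cite[Theorem 1]{HW} from the minus eigenspace for $g$ modulo cubes. Our
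construction even gives $\varepsilon_2^{1+g}=1$.

2. The same proof works at level $n$. Put $q=3^n$, let $\tau$ generate
$\text{Gal}(L_n/L_0)$, and let $N$ be the norm element. Then (\ref{ring}) holds
with exponents $q-1$ and $q$, and $U$ has rank $q$. The $n$th layer
$\mathbf B_n$ over $\mathbf Q$ has class number prime to 3
\cite[Theorem 10.4]{washington}, which suffices for Lemma~\ref{reflection}. We
obtain $u\in U$ with $u^N=\varepsilon_0$, and $\rank A_n\le q$. For
$1\le j\le q$, we have $\rank A_n\ge j$ exactly when a cube root of
$u^{(1-\tau)^{q-j}}$ generates an unramified extension of $L_n$.

\section{Congruences in the split case}

We first relate $\lambda$ to $A_1$. This step needs no assumption on $h^+$ or on
the splitting of 3.

\begin{lemma}\label{lambda}
$\min(\lambda,2)\le\rank A_1\le\lambda$.
\end{lemma}
\begin{proof}
Let $X=\varprojlim A_n$, written additively, and let $\gamma$ be a topological
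generator of $\text{Gal}(F_\infty/F_0)$. We quote two standard facts. First,
$X\simeq\mathbf Z_3^\lambda$ \cite[Corollary 13.29]{washington}; this applies
because $\mu=0$ by the Ferrero--Washington theorem, and $X=X^-$ since each
$\mathbf B_n$ has class number prime to 3. Second, since the primes above 3 are
totally ramified in $F_\infty/F_0$, we have
$A_1\simeq X/(1+\gamma+\gamma^2)Y$ for a submodule $Y$ of $X$
\cite[Lemma 13.15]{washington}.

The space $\overline X=X/3X$ has dimension $\lambda$, and there are surjections
$$
\overline X\longrightarrow A_1/A_1^3\longrightarrow
\overline X/(1-\gamma)^2\overline X .
$$
The last space has dimension at least $\min(\lambda,2)$, because $1-\gamma$ is
nilpotent on $\overline X$.
\end{proof}

Put $k_0=\mathbf Q_3(\zeta_3)$ and $k_1=\mathbf Q_3(\zeta_9)$. Let
$\rho=\sqrt{-3}$ and $\eta=\exp(3\rho)\in k_0$.

\begin{lemma}\label{local}
Let $c\in k_0$ have norm 1 to $\mathbf Q_3$. Then $c=\xi\eta^t$ with
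$\xi\in\mu_6$ and $t\in\mathbf Z_3$. The extension $k_1(c^{1/3})/k_1$ is
unramified, and it is trivial if and only if $3\mid t$.
\end{lemma}
\begin{proof}
The unit group of $\mathbf Z_3[\rho]$ is $\mu_6\times\exp(3\mathbf Z_3[\rho])$.
The elements of $\mu_6$ have norm 1, and the elements of $3\mathbf Z_3[\rho]$
with trace 0 form $3\rho\mathbf Z_3$. This gives the first assertion.

Since $\xi$ is a cube in $k_1$, it remains to show that $k_1(\eta^{1/3})/k_1$ is
unramified of degree 3. The equation $(1+\rho Z)^3=\eta$ is equivalent to
$$
Z^3-\rho Z^2-Z+(\eta-1)/(3\rho)=0 .
$$
This polynomial reduces to $Z^3-Z+1$, which is irreducible over the residue
field $\mathbf F_3$ of $k_1$.
\end{proof}

Now let $d\equiv2\pmod 3$, so that $-d$ is a square in $\mathbf Q_3$. The
completions of $K_0$ and $K_1$ at 3 are then $k_0$ and $k_1$, and
$\text{Gal}(k_1/\mathbf Q_3)=\text{Gal}(K_1/\mathbf Q)=\langle g,\tau\rangle$.
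Conditions (a)--(d) below are those of \cite[Theorem 4]{HW}.

\begin{theorem}\label{split}
Suppose that $d\equiv 2\pmod 3$ and $3\nmid h^+$. With $\varepsilon_1$ as in
Theorem~\ref{main} and $\pi=1-\zeta_9$, each of the following conditions implies
all the others.
\begin{enumerate}
\item[(a)] $\lambda\ge2$.
\item[(b)] The extension $L_1(\varepsilon_1^{1/3})/L_1$ is unramified.
\item[(c)] $\pi^{10}$ divides $\log_3\varepsilon_0$.
\item[(d)] $\pi^{15}$ divides $\log_3\varepsilon_0$.
\item[(e)] $\varepsilon_0$ is a cube in $k_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lambda} and Theorem~\ref{main}, both (a) and (b) say that
$\rank A_1\ge2$.

Write $\varepsilon_0=\xi\eta^t$ as in Lemma~\ref{local}. Then
$\log_3\varepsilon_0=3\rho t$ has $\pi$-adic valuation $9+6v_3(t)$. So (c), (d)
and (e) all say that $3\mid t$.

It remains to compare (b) and (e). Since $\varepsilon_1$ is a unit and the prime
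of $K_1$ above 3 splits in $L_1=K_1(\sqrt{-d})$, condition (b) holds exactly when
$k_1(\varepsilon_1^{1/3})/k_1$ is unramified. From now on, $\sim$ refers to cubes
in $k_1$.

Assume (b). The only unramified cubic extension of $k_1$ is $k_1(\eta^{1/3})$, so
$\varepsilon_1\sim\eta^j$ for some $j$. As $\tau$ fixes $\eta$, we get
$\varepsilon_0\sim\varepsilon_1^{1-\tau}\sim1$, which is (e).

Assume (e), say $\varepsilon_0=w^3$. Then $w^\tau=\zeta w$ for some
$\zeta\in\mu_3$, so $w^N=w^3=\varepsilon_2^N$. Theorem 90 gives
$\varepsilon_2=wz^{1-\tau}$ with $z\in k_1^\times$. Since $\zeta$ is a cube in
$k_1$,
$$
\varepsilon_1=\zeta^{-1}z^{(1-\tau)^2}\sim z^N\in k_0 .
$$
Finally, $\varepsilon_1^{1+g}\sim1$ gives
$\varepsilon_1\sim\varepsilon_1^{g-1}\sim (z^N)^{g-1}$. The last element lies in
$k_0$ and has norm 1 to $\mathbf Q_3$, so Lemma~\ref{local} yields (b).
\end{proof}

\end{document}
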